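\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\dif}{\,\mathrm{d}}

\title{A Short Proof That Randomized Voting Beats Metric Distortion 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voters and candidates sit in an unknown metric space, and each voter ranks the candidates by distance. From the rankings alone, a voting rule must pick a candidate whose average distance to the voters is within a small factor, the \emph{distortion}, of the best possible. Deterministic rules cannot do better than $3$. Charikar, Ramakrishnan, Wang, and Wu proved that a randomized rule can achieve $2.753$. Their proof and its successors either balance two complementary rules or analyze one rule through a tailored potential function.

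We give a short proof of their theorem that does neither, and that needs no reduction to biased metrics. The rule is a known one, the stable $2$-lottery, and the only outside result we use is the existence of symmetric Nash equilibria. We bound both the rule's cost and the optimal cost by moments of a single random variable, and compare these moments using one deviation from equilibrium. This gives distortion $8/3<2.753$. A different last step gives $5/2$.
\end{abstract}

\section{Introduction}

A ranked ballot says which options a voter prefers, but not by how much. The \emph{metric distortion} framework of Anshelevich, Bhardwaj, Elkind, Postl, and Skowron \cite{ABEPS18} measures the price of this missing information. A voter's cost for a candidate is their distance in a hidden metric space, and a rule is judged by the worst ratio between its expected social cost and the optimal one.

\paragraph{The barrier of 3.} The best distortion of a deterministic rule is exactly $3$ \cite{ABEPS18,GHS20}, and Plurality Veto \cite{KK22} gives a very short proof of the upper bound. Random Dictatorship also achieves $3$ \cite{AP17,FFG16}, and for years no randomized rule was known to do better. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW24} then obtained $2.753$ by mixing Maximal Lotteries with a continuous family of new rules.

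\paragraph{The proofs known today.} Their theorem has since been strengthened along two routes. Frank \cite{Fra26} and Ye \cite{Ye26} reach $5/2$ by mixing Maximal Lotteries with a lottery derived from a veto process. Theirs is the simplest earlier proof that we know. In Ye's presentation it has four parts: a reduction to the \emph{biased metrics} of \cite{CR22}, a theorem on Maximal Lotteries, an analysis of the continuous-time veto process, and an inequality balancing the two rules. The first two parts are imported from \cite{CRWW24}.

The second route uses a single equilibrium lottery. With generalizations of stable lotteries, Shah \cite{Sha26} reaches about $2.136$, and Cai, Frank, Hastings, Ramakrishnan, Wang, and Ye \cite{CFHRWY26} reach $2.1248$. The latter paper is the closest to ours: it also shows that stable $2$-lotteries have distortion exactly $7/3$. Both works pass to biased metrics and then construct potential functions, and their best constants are certified by computer.

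\begin{question}
How much of this machinery is needed to prove the theorem of \cite{CRWW24}?
\end{question}

We show that the triangle inequality and the definition of an equilibrium are enough.

\begin{theorem}\label{thm:main}
There is a randomized voting rule with metric distortion at most $8/3<2.753$.
\end{theorem}

Our contribution is the proof. The rule is not new, and \cite{CFHRWY26} prove a better constant for it.

\subsection{Our Technique and Its Sources}

\paragraph{The rule.} Three players each name a candidate, and a random voter picks her favorite. We sample from a symmetric equilibrium $D$ of this game. This is the stable $2$-lottery of Charikar, Ramakrishnan, Tan, and Wang \cite{CRTW25}, which builds on work of Cheng, Jiang, Munagala, and Wang \cite{CJMW20}. The description as a symmetric game is noted in \cite{CFHRWY26}.

\paragraph{One random variable for both costs.} Fix a threshold $t$. Let $p$ be the mass that $D$ puts farther than $t$ from the optimal candidate. Let $b$ be the mass of the candidates that cost a random voter over $t$ more than the optimal candidate does. The rule's excess cost is at most $\int \E[b]\dif t$. Our main observation is that twice the optimal cost is at least $\int (p-\E[b^3])\dif t$. The equilibrium condition gives a quadratic constraint on $b$, which lets us compare the two integrands at each $t$ separately.

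\paragraph{Borrowed ideas.} Integrating over thresholds comes from \cite{CR22,CRWW24}. The deviation in Lemma~\ref{lem:deviate} is the one that \cite{CRWW24} apply to Maximal Lotteries, and Shah \cite{Sha26} also uses stability threshold by threshold. Proposition~\ref{prop:stat}, and the idea of using it to bound distortion, are due to \cite{CFHRWY26}; an equivalent property is used in \cite{Sha26}. The last step of Lemma~\ref{lem:costs} adapts the usual analysis of Random Dictatorship \cite{AP17,FFG16}. What we add is the bound through $p-\E[b^3]$ and the resulting comparison of moments. We prove every borrowed step below.

\subsection{Further Related Work}

No randomized rule has distortion below $2.112$ \cite{CR22}. Rules that see only pairwise margins cannot beat $3$ \cite{GKM17}, which explains why our game needs a third player. That aggregate rankings of triples suffice was first shown in \cite{CRTW25}. One can also beat $3$ while randomizing over a constant number of candidates \cite{CGRW26}, or even over two \cite{SS26}.

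\section{Preliminaries and Notation}

\paragraph{Elections and metrics.} An election has a finite set $V$ of voters, a finite set $C$ of candidates, and a strict ranking $\succ_v$ of $C$ for each $v\in V$. A pseudometric $d$ on $V\cup C$ is \emph{consistent} with the election if $i\succ_v j$ implies $d(i,v)\le d(j,v)$. In probabilities and expectations, $v$ is a uniformly random voter.

\paragraph{Costs and distortion.} A \emph{lottery} is a distribution $D$ on $C$, and $D(S)$ is the mass it gives to $S\subseteq C$. The social costs of a candidate and of a lottery are $\SC(i)=\E[d(i,v)]$ and $\SC(D)=\sum_i D(i)\SC(i)$. Let $i^*$ be a candidate of minimum social cost. A randomized voting rule maps each election to a lottery $D$. It has distortion at most $\gamma$ if $\SC(D)\le\gamma\SC(i^*)$ for every election and every consistent $d$.

\section{Stable 2-Lotteries}

\begin{framed}
\begin{center}\textbf{The Three-Player Game}\end{center}
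\begin{itemize}
\item Three players simultaneously name one candidate each.
\item An independent, uniformly random voter $v$ picks her favorite named candidate $w$.
\item The players who named $w$ split a prize of $1$ equally.
\end{itemize}
\begin{center}\textbf{Stable 2-Lottery}\end{center}
\begin{itemize}
\item Take a Nash equilibrium in which all three players use the same lottery $D$, and output one sample from $D$.
\end{itemize}
\end{framed}

Every finite game that is symmetric in its players has an equilibrium in which all players use the same mixed strategy \cite{Nash51}, so $D$ exists. Let $u(i)$ be the expected payoff for naming $i$ against two opponents who play $D$. In equilibrium each player expects a third of the prize, so
\begin{equation}\label{eq:nash}
u(i)\le \tfrac13\qquad\text{for every } i\in C.
\end{equation}

\begin{proposition}[\cite{CFHRWY26}]\label{prop:stat}
If all three players play $D$, then $w$ has distribution $D$.
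\end{proposition}

\begin{proof}
The players who name $i$ receive $1$ in total if $w=i$, and $0$ otherwise. Taking expectations gives $\Pr[w=i]=3D(i)u(i)\le D(i)$. Both $\Pr[w=i]$ and $D(i)$ sum to $1$ over $i$, so they are equal.
\end{proof}

\section{Near Candidates and Bad Candidates}

Fix an election, a stable $2$-lottery $D$, and a consistent pseudometric $d$. Given $t\ge0$, call a candidate $i$
\[
\text{\emph{near} if } d(i,i^*)\le t,
\qquad\text{and \emph{bad for $v$} if } d(i,v)-d(i^*,v)>t .
\]
If $i$ is near and $j$ is bad for $v$, then $d(i,v)\le d(i^*,v)+t<d(j,v)$. So no near candidate is bad for $v$, and $v$ prefers every near candidate to every candidate that is bad for her. Let
\[
q=D(\text{near}),\qquad p=1-q,\qquad b=D(\text{bad for } v).
\]
All three depend on $t$, but only $b$ depends on the random voter. Note that $0\le b\le p\le1$.

Our first lemma expresses both costs in these terms.

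\begin{lemma}\label{lem:costs}
We have
\[
\SC(D)-\SC(i^*)\le\int_0^\infty \E[b]\dif t
\qquad\text{and}\qquad
\int_0^\infty\bigl(p-\E[b^3]\bigr)\dif t\le 2\SC(i^*).
\]
\end{lemma}

\begin{proof}
Draw $i\sim D$ independently of $v$, and let $Z=d(i,v)-d(i^*,v)$. Since $\Pr[Z>t]=\E[b]$, the first inequality is the tail bound $\E[Z]\le\int_0^\infty\Pr[Z>t]\dif t$.

For the second, let all three players play $D$. By Proposition~\ref{prop:stat}, $w$ fails to be near with probability $p$. No named candidate is closer to $v$ than $w$, so $w$ is bad for $v$ exactly when all three named candidates are. This has probability $\E[b^3]$. Since bad candidates are not near,
\[
p-\E[b^3]=\Pr[w\text{ is neither near nor bad for }v]
=\Pr\bigl[\,d(w,v)-d(i^*,v)\le t<d(w,i^*)\,\bigr].
\]
For each outcome $(v,w)$, the last condition confines $t$ to an interval of length
\[
d(w,i^*)-d(w,v)+d(i^*,v)\le 2d(i^*,v).
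\]
Its probability therefore integrates over $t$ to at most $\E[2d(i^*,v)]=2\SC(i^*)$.
\end{proof}

The second lemma says that a player gains nothing by naming only near candidates.

\begin{lemma}\label{lem:deviate}
For every $t\ge0$, we have $\E[\,3b^2+3qb+q^2\,]\le1$.
\end{lemma}

\begin{proof}
Let one player draw from $D$ conditioned on being near, while her opponents play $D$. (If $q=0$, she names the near candidate $i^*$, and only the first case below occurs.) Condition on $v$ and consider three disjoint cases.
\begin{itemize}
\item With probability $b^2$, both opponents name bad candidates. She gets the whole prize.
\item With probability $2qb$, one opponent names a bad candidate and the other a near one. The two near candidates are i.i.d.\ and the bad one loses, so she expects $\frac12$.
\item With probability $q^2$, both opponents name near candidates. All three candidates are i.i.d., so she expects $\frac13$.
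\end{itemize}
Her expected payoff is thus at least $\E[b^2+qb+q^2/3]$. By \eqref{eq:nash}, it is at most $\frac13$.
\end{proof}

\section{Comparing Moments}

By Lemma~\ref{lem:costs}, the distortion is at most $1+2\lambda$ provided that $\E[b]\le\lambda\,(p-\E[b^3])$ for every $t$. We deduce this from Lemma~\ref{lem:deviate}.

\subsection{Stable 2-Lotteries Get Distortion 8/3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t$. Lemma~\ref{lem:deviate} implies $3\E[b^2]\le1$. Since $b\le p$,
\begin{equation}\label{eq:one}
3\E[b^3]\le p .
\end{equation}
Substituting $q=1-p$ in the same lemma gives $\E[\,3b+(p^2-3pb+3b^2)\,]\le2p$. The term in parentheses is at least $b^3$: it equals $\bigl(b^3+(p-b)^3\bigr)/p$ if $p>0$, and both vanish if $p=0$. Hence
\begin{equation}\label{eq:two}
3\E[b]+\E[b^3]\le 2p .
\end{equation}
Adding half of \eqref{eq:one} to \eqref{eq:two} yields $\E[b]\le\frac56\,(p-\E[b^3])$. By Lemma~\ref{lem:costs}, $\SC(D)\le(1+2\cdot\frac56)\SC(i^*)=\frac83\SC(i^*)$.
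\end{proof}

\subsection{The Same Lemmas Get Distortion 5/2}

The theorem of \cite{CRWW24} is now proved. With a less transparent last step, the argument also matches the constant of \cite{Fra26,Ye26}.

\begin{theorem}
Stable $2$-lotteries have distortion at most $5/2$.
\end{theorem}

\begin{proof}
Fix $t$ and let $g=p-b\ge0$. Then
\[
3(p-b^3)-4b+(1+p)(3b^2+3qb+q^2-1)
= g\Bigl[\bigl(g-\tfrac12\bigr)^2+2\bigl(b-\tfrac12\bigr)^2+\tfrac14\Bigr]+2qb^2,
\]
since both sides expand to $p-p^2+p^3-(1+3p^2)b+3(1+p)b^2-3b^3$. The right side is nonnegative. By Lemma~\ref{lem:deviate}, the last product on the left has nonpositive expectation. So $\E[b]\le\frac34(p-\E[b^3])$, and Lemma~\ref{lem:costs} gives distortion at most $1+2\cdot\frac34=\frac52$.
\end{proof}

\section{Discussion}

The proof shows what the third player contributes. With two players, $D$ is a maximal lottery. The same arguments give Lemma~\ref{lem:costs} with $b^2$ in place of $b^3$, and Lemma~\ref{lem:deviate} becomes $\E[2b+q]\le1$. Then $\E[b]\le p-\E[b]\le p-\E[b^2]$, which recovers the distortion bound of $3$ for Maximal Lotteries \cite{CRWW24}. With three players the equilibrium also controls the second moment of $b$, and this takes the bound below $3$.

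We leave two questions open.
\begin{itemize}
\item Our analysis ignores how a voter ranks near candidates against those that are neither near nor bad. Can this information give an equally short proof of the tight bound $7/3$ of \cite{CFHRWY26}?
\item Can a comparison of moments, applied to a different game, approach the lower bound of $2.112$ without computer assistance?
\end{itemize}

\end{document}
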